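# The minimal probabilistic bisimilarity distance of an MDP is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Tang proved that it is undecidable whether some strategy for a labelled Markov decision process brings the probabilistic bisimilarity distance of two states below a given threshold. We show that the minimal distance can nevertheless be computed to any precision, in elementary time, together with a near-optimal finite-memory strategy. We also determine the exact degrees of undecidability: the strict threshold problem is $\Sigma^0_1$-complete and the non-strict one is $\Pi^0_1$-complete. Finally, we settle their open "distance one" problem, which is EXPTIME-complete, and show that the maximal distance cannot be approximated.

## 1. Introduction

A *labelled MDP* has a finite state set $S$ and a label $\ell(u)$ for each state $u$. Each state has a finite nonempty set of actions, and action $m$ at $u$ has a rational successor distribution $\varphi(u,m)$. Numbers are written in binary.

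A *strategy* $\alpha$ maps finite paths, consisting of states and actions, to distributions on actions. It is *finite-memory* if its choice depends only on the state of a finite automaton reading the path. A strategy induces a labelled Markov chain on paths. Let $d_\alpha(s,t)$ be the undiscounted probabilistic bisimilarity distance [DGJP99, BW01] of two states $s\ne t$ in that chain, and put

$$d^{\min}=\inf_\alpha d_\alpha(s,t),\qquad d^{\max}=\sup_\alpha d_\alpha(s,t).$$

### Previous results

For a finite Markov chain, the distance is computable in polynomial time [CBW12]. For MDPs with general strategies, the best results I know of are due to Kiefer and Tang. They classify the existence of a strategy $\alpha$ with each of the following properties.

| Property | Complexity |
|---|---|
| $d_\alpha(s,t)=0$ | EXPTIME-complete [KT22] |
| $d_\alpha(s,t)>0$ | in P [KT22] |
| $d_\alpha(s,t)<1$ | EXPTIME-complete [KT24] |
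| $d_\alpha(s,t)<\theta$ | undecidable [KT24] |
| $d_\alpha(s,t)=1$ | decidability left open in [KT24] |

For memoryless strategies the threshold problem is $\exists\mathbb R$-complete [KT24].

These results do not say whether $d^{\min}$ can be approximated. Finite horizons give lower bounds, but no stopping rule. Discretising a strategy is not enough either, because the distance is discontinuous in the transition probabilities.

### New results

Let $n=|S|$. Let $b$ be the number of triples $(u,m,v)$ with $\varphi(u,m)(v)>0$, and let $B$ be the least common denominator of these probabilities. Put

$$H=2^n,\qquad \kappa=\frac1{(b+1)!\,B^{b+1}},\qquad \lambda=\frac{\kappa}{2n^3},\qquad C=2n\lambda^{-H}.$$

The integer $C$ is at most doubly exponential in the input size. Let $d_{\alpha,N}$ be the $N$-step distance, defined in Section 2, and let $d^{\min}_N=\inf_\alpha d_{\alpha,N}(s,t)$.

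**Theorem 1 (convergence).** For every strategy $\alpha$ and integer $K\ge1$ there is a finite-memory strategy $\alpha'$ with
$$d_{\alpha'}(s,t)\le d_{\alpha,KH}(s,t)+(1-1/C)^K.$$
Consequently
$$d^{\min}_{KH}\le d^{\min}\le d^{\min}_{KH}+(1-1/C)^K.$$
A doubly exponential horizon is necessary: there are MDPs of size polynomial in $k$ with $d^{\min}=1$ and $d^{\min}_N\le N\,2^{1-2^k}$ for all $N$.

**Theorem 2 (approximation).** Given an MDP, $s,t$ and a rational $\varepsilon>0$, one can compute in elementary time a finite-memory strategy $\alpha$ with $d_\alpha(s,t)\le d^{\min}+\varepsilon$, together with the rational number $d_\alpha(s,t)$. For a fixed MDP, the memory is polynomial in $1/\varepsilon$.

Given also $\theta$, distinguishing $d^{\min}\le\theta$ from $d^{\min}\ge\theta+\varepsilon$ is in 3-NEXPTIME and is NEXPTIME-hard. It is NEXPTIME-complete for acyclic MDPs, meaning those whose only cycles are loops at sinks.

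**Theorem 3 (exact thresholds).** Fix any rational $\theta\in(0,1)$. The existence of a strategy with $d_\alpha(s,t)<\theta$ is $\Sigma^0_1$-complete. The existence of a strategy with $d_\alpha(s,t)\le\theta$ is $\Pi^0_1$-complete.

**Theorem 4 (maximisation).**

(a) The existence of a strategy with $d_\alpha(s,t)=1$ is EXPTIME-complete.

(b) No algorithm approximates $d^{\max}$ within a fixed additive error below $1/8$. It is undecidable whether $d^{\max}=1$.

The $\Sigma^0_1$-hardness in Theorem 3 comes from the reduction in [KT24]. To my knowledge the other assertions are new. The gap between NEXPTIME and 3-NEXPTIME in Theorem 2 remains open.

### Method

Kiefer and Tang show that if the distance is below one, then *some* reachable pair of histories can be continued bisimilarly. To preserve the value of the distance, we must do this for nearly all surviving pairs at once. One history is coupled with many others, and they may require incompatible continuations.

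We resolve this with a rounding rule that each history applies on its own. The rule uses a common random radius, a standard device in metric rounding (see [CKR04]). An analogous finite-memory approximation theorem is known for POMDPs with long-run average objectives [CSZ22], but we do not use it.

## 2. Behaviours and coupled runs

A *move* at $u$ is a pair $e=(m,v)$ with $\varphi(u,m)(v)>0$. Its label is $\ell(v)$.

A *behaviour* $x$ at $u$ is a strategy restricted to the paths starting at $u$. Its label is $\ell(u)$. Its first move has distribution $P_x(m,v)=x(u)(m)\,\varphi(u,m)(v)$. We write $x^e$ and $x^\rho$ for the *residual* behaviours after a move $e$ and after a path $\rho$.

Let $d_0(x,y)$ be $1$ if the labels of $x,y$ differ and $0$ otherwise. Let $d_{k+1}(x,y)=1$ if the labels differ, and otherwise

$$d_{k+1}(x,y)=\min_\omega\sum_{e,e'}\omega(e,e')\,d_k(x^e,y^{e'}),$$

where $\omega$ ranges over the couplings of $P_x$ and $P_y$. By the usual gluing of couplings, each $d_k$ is a pseudometric.

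The $d_k$ increase to a limit $d$. Since there are finitely many moves, $d$ is the least solution of the same recursion. Hence $d_\alpha(s,t)=d(x,y)$, where $x,y$ are the behaviours of $\alpha$ at $s,t$. We put $d_{\alpha,N}(s,t)=d_N(x,y)$. As $s\neq t$, the *left* behaviour $x$ and the *right* behaviour $y$ can be chosen independently.

A *coupled run* of $x,y$ is a random pair of infinite paths, with prefixes $(\rho_i,\rho'_i)$ after $i$ steps, such that given these prefixes the next two moves have marginals $P_{x^{\rho_i}}$ and $P_{y^{\rho'_i}}$. Let $\tau\in\{0,1,\dots,\infty\}$ be the first time at which the labels differ. We call this a *mismatch*. We use the standard identities

$$d_N(x,y)=\min\Pr(\tau\le N),\qquad d(x,y)=\min\Pr(\tau<\infty),\tag{1}$$

where the minima range over coupled runs. Moreover, every coupled run satisfies

$$d(x,y)\le\Pr(\tau\le N)+\mathbb E\big[\mathbf 1_{\tau>N}\,d(x^{\rho_N},y^{\rho'_N})\big].\tag{2}$$

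The first identity in (1), and inequality (2), follow by induction on $N$. The first identity gives $d\le\Pr(\tau<\infty)$ for every run. Choosing a $d$-optimal coupling at each step makes (2) an equality, and gives a run with $\Pr(\tau<\infty)\le d$.

Suppose $x,x'$ start at the same state, and their action distributions are within total variation distance $\eta$ on every path of length less than $N$. Keeping the two paths equal for as long as possible gives

$$d_N(x,x')\le N\eta.\tag{3}$$

The behaviours at a state form a compact product of simplices. By (3) and the triangle inequality, $d_N$ is continuous. So $d$ is lower semicontinuous, and **the infimum $d^{\min}$ is attained**.

## 3. Rounding to exact bisimilarity

### 3.1 Sets of states that can be made bisimilar

The following fixed point is a reformulation of the attacker–defender game of [KT22].

A *routing* $f$ on a nonempty set $E\subseteq S$ assigns, to each $u\in E$ and each move $e=(m,v)$ at $u$, a set $f(u,e)\subseteq S$ containing $v$. Given action distributions $a=(a_u)_{u\in E}$, define

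$$\mu_u(F)=\sum_{\substack{e=(m,v)\\ f(u,e)=F}}a_u(m)\,\varphi(u,m)(v),\qquad \operatorname{def}(a,f)=\max_{u,u'\in E,\ F\subseteq S}|\mu_u(F)-\mu_{u'}(F)|.$$

**Lemma 5.** For every routing $f$, the minimum of $\operatorname{def}(a,f)$ over $a$ is either $0$ or at least $\kappa$. It is attained at a rational $a$ of polynomial bit size.

*Proof.* The minimum is the value of a linear program with at most $b+1$ nonnegative variables, namely the $a_u(m)$ and an upper bound on the differences. After multiplication by $B$, all coefficients are integers of absolute value at most $B$. The optimum is attained at a vertex. By Cramer's rule, the coordinates of a vertex are rationals with denominator at most $(b+1)!\,B^{b+1}$. ∎

Let $\mathcal E_0$ be the family of nonempty sets of equally labelled states. Let $\mathcal E_{k+1}$ consist of those $E\in\mathcal E_0$ for which some routing $f$ with values in $\mathcal E_k$ and some $a$ satisfy $\operatorname{def}(a,f)=0$.

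This operation is monotone, so the families decrease. Since $|\mathcal E_0|<H$, we have $\mathcal E_H=\mathcal E_{H+1}$. Call this family $\mathcal E$. For each $E\in\mathcal E$, fix witnesses $a^E,f^E$, with $f^E$ taking values in $\mathcal E$ and $a^E$ as in Lemma 5. A set has at most $2^{nb}$ routings, so all of this is computable in exponential time.

For $u\in E\in\mathcal E$, define a behaviour $z_{E,u}$ at $u$: play $a^E_u$, and after a move $e=(m,v)$ continue as $z_{f^E(u,e),v}$. It needs to remember only the pair $(E,u)$.

**Lemma 6.** If $u,u'\in E\in\mathcal E$, then $d(z_{E,u},z_{E,u'})=0$.

*Proof.* The labels agree. Since $\mu_u=\mu_{u'}$, the first moves can be coupled so that both are routed to the same member of $\mathcal E$. Repeating this gives a coupled run with no mismatch. ∎

### 3.2 The rounding rule

For a behaviour $x$ and $r>0$, put

$$\operatorname{Near}_k(x,r)=\{v\in S:\ d_k(x,y)<r\text{ for some behaviour }y\text{ at }v\}.$$

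This set contains the starting state of $x$.

**Lemma 7.** The following hold for every $k\ge0$.

(a) If $E\neq\emptyset$ and behaviours $x_u$ at the states $u\in E$ have pairwise $d_k$-distances less than $\lambda^k$, then $E\in\mathcal E_k$.

(b) If $0<r<\lambda^k/2$, then $\operatorname{Near}_k(x,r)\in\mathcal E_k$ for every $x$. If $r$ is uniform in this interval, then for all $x,y$,
$$\Pr\nolimits_r\big(\operatorname{Near}_k(x,r)\ne\operatorname{Near}_k(y,r)\big)\le2n\lambda^{-k}\,d_k(x,y).$$

*Proof.* Statement (a) holds for $k=0$, since $d_0<1$ means that the labels agree.

*(a) for $k$ implies (b) for $k$.* Choose a witnessing behaviour for each state of $\operatorname{Near}_k(x,r)$. Their pairwise distances are below $2r<\lambda^k$, so (a) applies.

Let $\delta_v(x)$ be the infimum of $d_k(x,x')$ over behaviours $x'$ at $v$. Then $v\in\operatorname{Near}_k(x,r)$ exactly when $\delta_v(x)<r$. Also $|\delta_v(x)-\delta_v(y)|\le d_k(x,y)$. So the two sets disagree about $v$ only for $r$ in an interval of length at most $d_k(x,y)$. A union bound over $v$ gives the inequality.

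*(b) for $k$ implies (a) for $k+1$.* Suppose the $x_u$ have pairwise $d_{k+1}$-distances below $\lambda^{k+1}$. Then their labels agree. Let $a_u$ be the first action distribution of $x_u$. For $0<r<\lambda^k/2$ define
$$f_r(u,e)=\operatorname{Near}_k(x_u^e,r).$$
By (b), this is a routing with values in $\mathcal E_k$.

Let $\omega_{u,u'}$ be a coupling attaining $d_{k+1}(x_u,x_{u'})$. Then
$$\operatorname{def}(a,f_r)\le\sum_{u,u'\in E}\ \sum_{e,e'}\omega_{u,u'}(e,e')\,\mathbf 1[f_r(u,e)\ne f_r(u',e')].$$
Averaging over $r$ and using (b) gives
$$\mathbb E_r\operatorname{def}(a,f_r)\le2n\lambda^{-k}\sum_{u,u'\in E}d_{k+1}(x_u,x_{u'})<2n^3\lambda=\kappa.$$
So $\operatorname{def}(a,f_r)<\kappa$ for some $r$. By Lemma 5, some $a'$ has $\operatorname{def}(a',f_r)=0$. Hence $E\in\mathcal E_{k+1}$. ∎

### 3.3 Proof of the convergence bound in Theorem 1

Let $x,y$ be the behaviours of $\alpha$ at $s,t$. For $0\le j<K$ and $0<r<\lambda^H/2$, define $x_{j,r}$ as follows. It plays $x$ for $jH$ steps. If the resulting path $\rho$ ends in $u$, it continues as $z_{E,u}$ with $E=\operatorname{Near}_H(x^\rho,r)$. By Lemma 7(b), this is well defined. Define $y_{j,r}$ from $y$ in the same way. Both behaviours have finite memory.

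Fix a coupled run of $x,y$ attaining $d_{KH}(x,y)$. Put $p_j=\Pr(\tau\le jH)$ and

$$U_j(r)=p_j+\Pr\big(\tau>jH\text{ and }\operatorname{Near}_H(x^{\rho_{jH}},r)\ne\operatorname{Near}_H(y^{\rho'_{jH}},r)\big).$$

The first $jH$ steps of this run are also the first $jH$ steps of a coupled run of $x_{j,r},y_{j,r}$. If the two Near sets agree, the new residuals have distance zero by Lemma 6. So (2) gives

$$d(x_{j,r},y_{j,r})\le U_j(r).$$

Now average over $r$:

$$\mathbb E_r\,U_j(r)\ \le\ p_j+C\,\mathbb E\big[\mathbf 1_{\tau>jH}\,d_H(x^{\rho_{jH}},y^{\rho'_{jH}})\big]\ \le\ p_j+C(p_{j+1}-p_j).\tag{4}$$

The first inequality is Lemma 7(b). The second follows from (1), because the remainder of the run is a coupled run of the residuals.

The numbers $U_j(r)$ take finitely many values. Let $U$ be the least, and put $g_j=U-p_j$. By (4), $g_j\le C(g_j-g_{j+1})$, that is,
$$g_{j+1}\le(1-1/C)\,g_j\qquad(0\le j<K).$$
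Since $g_0\le1$, we obtain $U\le d_{KH}(x,y)+(1-1/C)^K$. Take $\alpha'$ to consist of $x_{j,r},y_{j,r}$ for a pair $(j,r)$ attaining $U$. Minimising over $\alpha$ gives the upper bound on $d^{\min}$. The lower bound holds because $d_{KH}\le d$. ∎

**Remark (several pairs).** The rounding of a behaviour does not depend on its partner, so it applies to any set $P$ of state pairs at once. For each pair choose a run attaining $d_\alpha$. Average (4) over $j<K$ and sum over the pairs. Some $(j,r)$ then makes the sum of the nonnegative excesses $U_j(r)-p_j$ at most $C|P|/K$. So a single finite-memory strategy increases none of these distances by more than $C|P|/K$.

### 3.4 Proof of the horizon lower bound in Theorem 1

We combine prime-length cycles with the restart gadget of [KT24]. Let $k\geq2$, let $\pi_1,\dots,\pi_k$ be the first $k$ primes, and let $\Lambda=\prod_i\pi_i\ge2^k$. The states $s,t$ have the label $*$.

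- The other left states are $(i,r,c)$, labelled $c$, where $1\le i\le k$, $r\in\mathbb Z_{\pi_i}$ and $0\le c\le k$. State $s$ moves to $(i,1,0)$ for a uniform $i$. At $(i,r,c)$ the actions are $1,\dots,k$, except that action $i$ is forbidden when $r=0$. Action $j$ leads to $(i,r+1,j)$ or to $s$, each with probability $1/2$.
- The other right states are $0,\dots,k$, labelled by themselves. State $t$ moves to $0$. At every other right state, each action $j\in\{1,\dots,k\}$ leads to $j$ or to $t$, each with probability $1/2$.

Call the number of steps since the last $*$ the *age*. At age $A$ with $1\le A<\Lambda$, let both sides play the least $j$ with $\pi_j\nmid A$. Couple their restarts. A mismatch requires reaching age $\Lambda$, so $d_N^{\min}\le N2^{1-\Lambda}$.

Next, all behaviours $x,y$ at $s,t$ have $d_{\Lambda+1}(x,y)>0$. To see this, take a right path of positive probability that makes $\Lambda+1$ steps without a restart. Let $j$ be its action at age $\Lambda$. If $d_{\Lambda+1}(x,y)=0$, then the right residual at $0$ has $d_\Lambda$-distance zero from the left residual at $(j,1,0)$. So this left residual can produce the same labels. But action $j$ is forbidden to it at age $\Lambda$, a contradiction.

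By compactness, $d_{\Lambda+1}(x,y)\ge c_0$ for some $c_0>0$ and all such $x,y$. In any coupled run, the left side almost surely visits $s$ infinitely often. At each visit before a mismatch, the right side is at $t$, and a mismatch follows within $\Lambda+1$ steps with conditional probability at least $c_0$. So $\tau<\infty$ almost surely, and $d^{\min}=1$. ∎

## 4. Approximation: proof of Theorem 2

### 4.1 The algorithm

We may assume $\varepsilon\le1/2$. Put
$$K=C\lceil\log_2(4/\varepsilon)\rceil,\qquad N=KH,\qquad M=\lceil8Nb/\varepsilon\rceil.$$
A *candidate* is a strategy given by the following data:

- an integer $j$ with $0\le j<K$;
- for each path from $s$ or $t$ of length less than $jH$, an action distribution whose probabilities are multiples of $1/M$;
- for each such path of length $jH$, ending in $u$, a continuation $z_{E,u}$ with $u\in E\in\mathcal E$.

Take an optimal strategy and round its distributions in the first $N$ steps to multiples of $1/M$. Each changes by at most $b/M$ in total variation. By (3), the rounded strategy has $N$-step distance at most $d^{\min}+2Nb/M\le d^{\min}+\varepsilon/4$. Apply the construction of Section 3.3 to it. Since $(1-1/C)^K\le\varepsilon/4$, the result is a candidate with distance at most $d^{\min}+\varepsilon/2$.

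The chain induced by a candidate is bisimilar to an explicit rational chain with at most $2(N+1)b^N+n2^n$ states. Its distance can be computed exactly, in time polynomial in the size of that chain [CBW12]. This size is at most triply exponential in the input. For a fixed MDP it is polynomial in $1/\varepsilon$.

Enumerating all candidates and returning the best gives the elementary algorithm. Guessing a candidate and checking that its distance is at most $\theta+\varepsilon/2$ gives the 3-NEXPTIME bound.

In an acyclic MDP, every path is in a sink after $n$ steps, so $d=d_n$. It then suffices to take $N=n$ and guess only the rounded distributions. This is a NEXPTIME algorithm.

### 4.2 NEXPTIME-hardness

As in the hardness proof for decentralised control [BGIZ02], we reduce from a tiling problem. The input is a finite set of tiles, horizontal and vertical compatibility relations, a distinguished tile, and $k\ge2$ in unary. It is NEXPTIME-complete to decide whether the $2^k\times2^k$ square can be tiled with the distinguished tile at the origin (see [vEB97]).

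Identify the cells with $\mathbb Z_{2^k}^2$. Write a cell as $k$ digits from $\{0,1\}^2$, least significant first. Its *parity* is that of its coordinate sum, and is determined by the first digit.

An *edge* is a pair $(p^0,p^1)$ where $p^0$ is even and $p^1-p^0$ is one of the four unit directions. There are $2\cdot4^k$ edges. A pair of tiles is *legal* for an edge if it meets two conditions: it satisfies the edge's compatibility constraint, of which there is none if the edge wraps around; and it gives $p^0$ the distinguished tile if $p^0$ is the origin. We may assume that every edge has a legal pair, since otherwise the instance is trivially negative.

In our MDP all non-sink states have the same label, and sinks are labelled by their names. The two sides proceed in lockstep. A side *idles* by making a single deterministic move.

1. The right side draws a uniform $c\in\{0,1\}$ while the left idles. Then the left draws a uniform direction while the right idles.
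2. For $i=1,\dots,k$ there are two steps.
   - *Draw.* The left draws digit $p_i^0$ of a uniform even cell and computes $p_i^1$. The right draws digit $q_i$ of a uniform cell of parity $c$.
   - *Test.* Each side continues with probability $1/4$. The left enters each of the sinks $(0,p_i^0)$ and $(1,p_i^1)$ with probability $3/8$. The right enters the sink $(c,q_i)$ with probability $3/4$.
3. The left chooses, by an action, a legal pair of tiles $(T^0,T^1)$ while the right idles. Then the right chooses a tile $T$ while the left idles. Finally, the left enters the sink $(0,T^0)$ or $(1,T^1)$, each with probability $1/2$, and the right enters the sink $(c,T)$.

The states need to store only the step number, $c$ or the direction, a carry, the current digits or tiles, and whether all digits of $p^0$ so far were zero. So the MDP is acyclic and has polynomial size.

Fix any behaviours and consider the similarity $\sigma=1-d$. Just after the $i$th draw it equals
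$$\tfrac38\,\mathbf 1[q_i=p^c_i]+\tfrac14\,\sigma',$$
where $\sigma'$ is the similarity after both sides continue. It is therefore at least $3/8$ if $q_i=p_i^c$, and at most $1/4$ otherwise.

Given the past, $p_i^0\mapsto p_i^c$ is a bijection onto the possible values of $q_i$. So the draws can be coupled with $q_i=p_i^c$. This coupling gives every left move its best partner, and hence is optimal. In stages 1 and 3, one side always has a single move, so the coupling is unique. It follows that

$$1-d=\frac38\sum_{i=0}^{k-1}4^{-i}+\frac{4^{-k}g}{2},\qquad\text{that is,}\qquad d=\frac12+\frac{4^{-k}(1-g)}2.$$

Here $g$ is the probability that $T=T^c$ in the following experiment. The edge and $c$ are uniform, the left chooses knowing only the edge, and the right chooses independently, knowing only the cell $p^c$.

A tiling gives $g=1$. Conversely, deterministic choices with $g=1$ make the right side's answers a tiling. So if there is no tiling, deterministic choices have $1-g\ge4^{-k-1}$. Randomised choices are mixtures of deterministic ones and obey the same bound. Taking $\theta=1/2$ and $\varepsilon=2^{-4k-3}$ completes the reduction. ∎

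## 5. Exact thresholds: proof of Theorem 3

**Membership.** Let $v_i$ be the distance computed by Theorem 2 for $\varepsilon=2^{-i}$. Some strategy has distance less than $\theta$ exactly when $v_i<\theta$ for some $i$. Since $d^{\min}$ is attained, some strategy has distance at most $\theta$ exactly when $v_i\le\theta+2^{-i}$ for all $i$.

**Changing the threshold.** Any rational threshold $\theta_0\in[0,1]$ can be converted to $\theta$. Put $a=\min(\theta,1-\theta)$ and $c=\theta-a\theta_0$, so that $c\ge0$ and $a+c\le1$. Add two new initial states with equal labels. With probability $a$ they move to $s$ and $t$ respectively. With probability $c$ they move to two different sinks. Otherwise they move to a common sink. The three sinks have distinct fresh labels. A distance $d$ becomes $c+ad=\theta+a(d-\theta_0)$.

**Strict threshold.** Kiefer and Tang [KT24] give a many-one reduction from the question whether a probabilistic automaton accepts some word with probability greater than $1/2$. That question is $\Sigma^0_1$-complete, by the standard reduction from Post's correspondence problem (see [BC03]).

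**Non-strict threshold.** The infinite Post correspondence problem asks, given non-erasing morphisms $g,h$ on an alphabet $\Sigma$, whether $g(w)=h(w)$ for some $w\in\Sigma^\omega$. It is $\Pi^0_1$-complete [Fin15]. By block coding, we may take the target alphabet to be $\{1,2\}$.

We use the classical encoding of words as probabilities (compare [BC03]). Let $\xi(w)=0.g(w)$ and $\zeta(w)=0.h(w)$ in base 4. These numbers are equal exactly when $g(w)=h(w)$.

A *$g$-tester* is a probabilistic automaton with an initial undecided state and absorbing states *yes* and *no*. On letter $a$, the undecided state stays undecided with probability $4^{-|g(a)|}$, moves to *yes* with probability $0.g(a)$ in base 4, and otherwise moves to *no*. On $w\in\Sigma^\omega$ it eventually says *yes* with probability $\xi(w)$, and *no* with probability $1-\xi(w)$. Define $h$-testers likewise.

Let $\mathcal A$ be the automaton, with transition function $\delta$, that initially picks one of three pairs of independent testers:

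- with probability $1/4$, two $g$-testers, and it *fails* once both say *yes*;
- with probability $1/4$, two $h$-testers, and it fails once both say *yes*;
- with probability $1/2$, one of each, and it fails once either says *no*.

Its probability of eventually failing on $w$ is
$$\operatorname{fail}(w)=\frac{\xi^2+\zeta^2}4+\frac{1-\xi\zeta}2=\frac12+\frac{(\xi-\zeta)^2}4.$$

Now build an MDP in which $s,t$ have label $\circ$.

- On the left, $s$ moves to the initial distribution of $\mathcal A$. A state $q$ of $\mathcal A$ has label $\bot$ if it is failing, and $\circ$ otherwise. Action $a\in\Sigma$ leads to a state $(q,a)$ labelled $a$, which then moves according to $\delta(q,a)$.
- On the right, $t$ moves to a state $t_0$ labelled $\circ$. There, action $a$ leads to a state labelled $a$, which returns to $t_0$.

If $g(w)=h(w)$ and both sides play $w$, the distance is $\operatorname{fail}(w)=1/2$.

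Conversely, fix any behaviours and any coupled run. The right behaviour defines a probability measure $\beta$ on $\Sigma^\omega$. For a finite word $w$, let $m(w,q)$ be the probability that at time $2|w|+1$ there has been no mismatch, the letters played are $w$, and the left state is $q$. The right path is determined by $w$, so
$$m(wa,q')\le\beta(a\mid w)\sum_q m(w,q)\,\delta(q,a)(q').$$
By induction, $m(w,q)$ is at most $\beta(w\Sigma^\omega)$ times the probability that $\mathcal A$ is in $q$ after $w$. Also, $m(w,q)=0$ for failing $q$. Summing over $q$ and over words of a given length, and letting the length grow, gives
$$\Pr(\tau<\infty)\ge\mathbb E_\beta\operatorname{fail}(w)=\tfrac12+\tfrac14\,\mathbb E_\beta(\xi-\zeta)^2.$$
By (1), a distance of at most $1/2$ forces $g(w)=h(w)$ for $\beta$-almost every $w$. ∎

## 6. Distance one: proof of Theorem 4(a)

Call a path *live* if it has positive probability under the behaviour in question. If $x,y$ have equal labels and $d(x,y)=1$, the product coupling shows that $d(x^e,y^{e'})=1$ for all moves $e,e'$ of positive probability. By induction:

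$$\text{if }d(x,y)=1\text{ and live paths }\rho,\rho'\text{ have the same label sequence, then }d(x^\rho,y^{\rho'})=1.\tag{5}$$

### 6.1 Membership in EXPTIME

Replace the MDP by two disjoint copies, a left one containing $s$ and a right one containing $t$. A *cross pair* consists of a left state and a right state. A *configuration* is a possibly empty set $X$ of equally labelled states.

Call $X$ *separable* if there are behaviours $x_u$ at the states $u\in X$ with $d(x_u,x_v)=1$ for every cross pair in $X$. We may assume $\ell(s)=\ell(t)$. The task is to decide whether $\{s,t\}$ is separable.

A *plan* $T$ on $X$ is a finite tree, defined recursively. Either it is a leaf marked $X$, or it consists of:

- a nonempty action set $\sigma(u)$ for each $u\in X$; the moves $(m,v)$ at $u$ with $m\in\sigma(u)$ are called *allowed*;
- for each label $a$, a plan $T_a$ on the set $X_a$ of $a$-labelled targets of allowed moves.

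A behaviour $x$ at $u\in X$ *follows* $T$ if $T$ is a leaf, or if its first action lies in $\sigma(u)$ almost surely and $x^{(m,v)}$ follows $T_{\ell(v)}$ for every allowed move $(m,v)$ at $u$.

For such $x$, define its *type* $\operatorname{tp}_T(x)$. At a leaf, the type is a fixed constant. Otherwise it is the distribution of
$$\big(\ell(v),\ \operatorname{tp}_{T_{\ell(v)}}(x^{(m,v)})\big),\qquad(m,v)\sim P_x.$$
Two distributions are equal exactly when they have a coupling supported on equal values. So induction gives the following for behaviours $x,y$ that follow $T$.

- **(i)** If $T$ has height at most $k$ and $d_k(x,y)=0$, then their types agree.
- **(ii)** If all leaves have depth $k$ and their types agree, then $d_k(x,y)=0$.

Let $R_T$ be the set of $(u,v)\in X^2$ such that $\operatorname{tp}_T(x)=\operatorname{tp}_T(y)$ for *all* $x$ at $u$ and $y$ at $v$ that follow $T$. Related notions of equivalence under all choices of probabilities are studied in [KT22, FKMP26].

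Call $u$ *rigid* if $(u,u)\in R_T$. Then $R_T$ is an equivalence relation on the rigid states. The next lemma shows that it can be computed bottom-up, without knowing the types.

**Lemma 8.** If $T$ is a leaf, then $R_T=X^2$. Otherwise let $R=\bigcup_aR_{T_a}$. Then $(u,v)\in R_T$ if and only if:

1. every allowed move at $u$ or $v$ leads to a state that is rigid in its subplan; and
2. $\varphi(u,m)(Y)=\varphi(v,m')(Y)$ for all $m\in\sigma(u)$, all $m'\in\sigma(v)$ and all $R$-classes $Y$.

*Proof.* The leaf case is immediate. Suppose an allowed move $(m,w)$ at $u$ leads to a non-rigid state. Take two behaviours that play $m$ first, differ only after this move, and have different types there. Their $T$-types differ, so they cannot both equal the type of a behaviour at $v$. The same argument applies at $v$. Hence condition 1 is necessary.

Under condition 1, the label and residual type after a move depend only on the target state. They agree for two targets exactly when the targets are $R$-equivalent. So two $T$-types agree exactly when they give the same probability to each $R$-class. This holds for all choices of first action distributions exactly when condition 2 holds. ∎

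**Lemma 9.** If $R_T$ contains no cross pair, then there are behaviours $(x_u)_{u\in X}$ following $T$ whose types differ on every cross pair.

*Proof.* The types depend on finitely many action distributions, one for each path of allowed moves that starts in $X$ and ends at an internal node of $T$. These distributions range independently over simplices. Let $\Pi$ be the product of the simplices.

Call a subset of $\Pi$ *flat* if it is the intersection of $\Pi$ with a finite union of affine subspaces. Flat sets are closed under finite unions and intersections.

We claim that, for two allowed paths ending at the same node, the set of points where their residual types agree is flat. This is trivial at a leaf. At an internal node, consider the disjoint union of the allowed next moves of the two paths. The types agree exactly when this set has a partition in which:

- the moves in each block have equal labels and equal residual types; and
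- each block has the same probability after both paths.

For a fixed partition, the first condition is flat by induction and the second is linear. There are finitely many partitions, which proves the claim.

For each cross pair, the set where the types agree is therefore flat. By hypothesis it is not all of $\Pi$, so none of its affine subspaces contains $\Pi$. Finitely many such subspaces cannot cover the convex set $\Pi$. Choose a point outside all of them, for all cross pairs together. ∎

For a family $\mathcal W$ of configurations, let $G(\mathcal W)$ consist of the configurations that have a plan $T$ with all leaves marked by members of $\mathcal W$ and with no cross pair in $R_T$. The operator $G$ is monotone.

**Lemma 10.** The family $\mathrm{Sep}$ of separable configurations is the greatest fixed point of $G$.

*Proof.* It suffices to show that $\mathrm{Sep}\subseteq G(\mathrm{Sep})$, and that $\mathcal W\subseteq G(\mathcal W)$ implies $\mathcal W\subseteq\mathrm{Sep}$.

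Let $(x_u)$ witness that $X$ is separable. Choose $k$ with $d_k(x_u,x_v)>0$ for all cross pairs. For a label word $w$ of length at most $k$, consider the live paths from $X$ whose labels after the initial one spell $w$. Let $X_w$ be their set of end states. For $|w|<k$, let $\sigma_w(v)$ consist of the actions played with positive probability after some such path ending in $v$.

These data form a plan $T$ with all leaves at depth $k$. By changing the $x_u$ only on non-live paths, which affects no distance between them, we can make them follow $T$. By (ii), $R_T$ has no cross pair. For a leaf $X_w$, choose one of the above live paths to each of its states. By (5), their residuals witness that $X_w$ is separable. Thus $X\in G(\mathrm{Sep})$.

Now let $\mathcal W\subseteq G(\mathcal W)$. For each $X\in\mathcal W$, fix a witnessing plan $T_X$ and behaviours $x_{X,u}$ from Lemma 9. Define behaviours $y_{X,u}$ as follows. If $T_X$ is a leaf, then $X$ has no cross pair, and $y_{X,u}$ is arbitrary. Otherwise $y_{X,u}$ plays $x_{X,u}$ until the observed labels lead to a leaf $X'$ of $T_X$. It then continues as $y_{X',u'}$, where $u'\in X'$ is the current state.

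The behaviours $y_{X,u}$ and $x_{X,u}$ have the same $T_X$-type. Let $k$ bound the heights of the finitely many plans $T_X$. By (i), there is $c>0$ such that
$$d_k(y_{X,u},y_{X,v})\ge c$$
for all $X\in\mathcal W$ and all cross pairs $(u,v)$ in $X$.

In any coupled run of such a pair, both sides are at the same node of the same plan until a mismatch occurs. So at least once every $k$ steps, their residuals again form such a pair. Each time, a mismatch follows within $k$ steps with conditional probability at least $c$. Hence $\tau<\infty$ almost surely, and the distance is $1$ by (1). ∎

To compute $G(\mathcal W)$, we compute all pairs $(X,R_T)$ realised by plans with leaves in $\mathcal W$. They form the least set that contains $(X,X^2)$ for $X\in\mathcal W$ and is closed under the rule of Lemma 8.

An instance of this rule is specified by $X$, $\sigma$ and $R$, since $R_{T_a}$ is the restriction of $R$ to $X_a$. So there are exponentially many instances, and the closure takes exponential time. The greatest fixed point is reached after exponentially many applications of $G$. This proves membership in EXPTIME.

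### 6.2 EXPTIME-hardness

A safety game with imperfect information has a finite set of positions, an initial position $q_0$, actions $\Sigma$, nonempty successor sets $\Delta(q,a)$, observations $o(q)\in O$, and a set of bad positions not containing $q_0$. It is EXPTIME-complete to decide whether some function from observation sequences to actions avoids the bad positions in every consistent play ([BD08]; see also [CDH10]).

Our MDP has sinks $\bot$ and $c_a$ for $a\in\Sigma$, with distinct fresh labels.

- The left states are the non-bad positions $q$, labelled $o(q)$. Action $a$ moves uniformly to $\Delta(q,a)\cup\{c_a\}$, with bad positions replaced by $\bot$.
- The right states are the observations, labelled by themselves. Action $a$ moves uniformly to $O\cup\{\bot\}\cup\{c_{a'}:a'\ne a\}$.

Take $s=q_0$ and $t=o(q_0)$.

Suppose both sides follow a winning function. The left side almost surely enters a sink, and this sink is $c_a$ for its current action $a$. Unless a mismatch has already occurred, the right side also plays $a$, and so cannot enter $c_a$. Hence the distance is $1$.

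Conversely, suppose $d(x,y)=1$. By (5), a live left path and a live right path with the same labels cannot end in a sink.

To each observation sequence $w$ starting with $o(q_0)$, assign a live right path with labels $w$, and an action $\pi(w)$ that $y$ plays there with positive probability. Do this inductively, extending the chosen path by the action $\pi(w)$.

Consider a live left path with labels $w$, ending in $q$. Every action $a$ that $x$ plays there with positive probability equals $\pi(w)$, since otherwise both sides could enter $c_a$. Moreover, $\Delta(q,\pi(w))$ contains no bad position, since otherwise both sides could enter $\bot$. By induction, every finite play consistent with $\pi$ is a live left path through non-bad positions. So $\pi$ is winning. ∎

## 7. The maximal distance: proof of Theorem 4(b)

For a probabilistic automaton $\mathcal A$, let $\operatorname{val}(\mathcal A)$ be the supremum of its acceptance probabilities $\Pr_{\mathcal A}(w)$ over finite words. For each fixed $\varepsilon\in(0,1/2)$, no algorithm distinguishes $\operatorname{val}(\mathcal A)\le\varepsilon$ from $\operatorname{val}(\mathcal A)\ge1-\varepsilon$ [CL89, MHC03]. It is also undecidable whether $\operatorname{val}(\mathcal A)=1$ [GO10].

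We construct an MDP with

$$\operatorname{val}(\mathcal A)\le d^{\max}\le\frac{3+\operatorname{val}(\mathcal A)}4.\tag{6}$$

Then $d^{\max}=1$ exactly when $\operatorname{val}(\mathcal A)=1$. In the two cases of the gap problem, the values of $d^{\max}$ are separated by at least $(1-5\varepsilon)/4$. Both claims follow.

**Construction.** Add a letter $\#$ that resets $\mathcal A$ to its initial state. A label is a pair (letter, bit), and both sides start with the label $(\#,0)$. In each step, each side draws a uniform letter for its next label.

Each side has an action *wait*, which also draws a uniform bit. It has an action *signal*, usable at most once, which instead fixes the bit of that step to $0$ on the left and to $1$ on the right. The left side also runs $\mathcal A$ on its letters. It may signal only when $\mathcal A$ is currently in an accepting state.

**Lower bound.** Fix a word $w$. Let each side wait until its letters first end in $\#w$, which happens almost surely, and then signal if it can. The left side can signal with probability $\Pr_{\mathcal A}(w)$. In that event, either a mismatch has already occurred, or both sides signal together and their bits differ. So the distance is at least $\Pr_{\mathcal A}(w)$.

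**Upper bound.** Given any behaviours, use the following coupled run. In each step the two actions are chosen independently. Then one uniform letter is drawn for both sides, and one uniform bit for the sides that wait. The transitions of $\mathcal A$ use independent randomness.

The right path depends only on the shared letters, the shared bits and the right side's own random choices. Condition on this path up to its decision to signal. Then $\mathcal A$ is in an accepting state with probability $\Pr_{\mathcal A}(w)$, where $w$ consists of the letters since the last $\#$. So the probability that both sides signal in the same step is at most $\operatorname{val}(\mathcal A)$.

If they do not signal together, a mismatch can occur only in the at most two steps where one side signals. Each such step has matching labels with conditional probability $1/2$. Hence $\Pr(\tau=\infty)\ge(1-\operatorname{val}(\mathcal A))/4$, which gives (6). ∎
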